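\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem*{condition}{Condition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\per}{per}
\begin{document}

\title{Counting the Preimages of Euler's Function is \#P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(m)$ be the number of solutions of $\phi(n)=m$. Contini, Croot, and Shparlinski showed in \cite{CCS} that a conjecture of Hardy--Littlewood type makes it NP-hard to decide whether $A(m)>0$. We determine the complexity of $A$ itself, with no unproved hypothesis: it is \#P-complete under zero-error randomized reductions, even when $m$ is given in factored form. The main step is to show that for every $t\times t$ matrix of zeros and ones, there is an integer $m$ with $t^{O(1)}$ digits for which $A(m)$ is exactly twice the permanent.
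\end{abstract}

\section{Introduction}
The number $A(m)$ of positive integers $n$ with $\phi(n)=m$ is called the multiplicity of $m$. It is also the number of cyclotomic polynomials of degree $m$. Carmichael conjectured that $A(m)$ is never 1, and Sierpi\'nski conjectured that it takes every larger value. Ford and Konyagin \cite{FK} proved Sierpi\'nski's conjecture for even values, and Ford \cite{F} proved it in full. Erd\H{o}s \cite{E35} showed that $A(m)$ infinitely often exceeds a fixed positive power of $m$, so the solutions cannot always be listed in polynomial time. This does not rule out counting them quickly.

The algorithmic study of the equation $\phi(n)=m$ was begun by Contini, Croot, and Shparlinski \cite{CCS}. They showed that, given the factorization of $m$, all solutions can be found in polynomial time on average. Assuming a conjecture on prime values of linear forms, they also showed that deciding whether a solution exists is NP-hard. Alekseyev \cite{A} computes $A(m)$ without listing the solutions, by dynamic programming over the divisors of $m$. The function $A$ belongs to the counting class \#P. In this paper, we prove unconditionally that it is as hard as any function in that class.

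Ford and Konyagin prescribe a multiplicity by arranging primes in a grid. In the form that we need, the idea is as follows. Take
\[m=(2k)^tu_1\cdots u_tv_1\cdots v_t,\]
where the $u_i$ and $v_j$ are distinct primes and $k$ has a bounded number of prime factors. Suppose that the only primes $p$ with $p-1\mid m$ and $u_i\mid p-1$ are among the numbers $2ku_iv_j+1$. A solution of $\phi(n)=m$ then amounts to a perfect matching between the $u_i$ and the $v_j$, in which $u_i$ may be matched to $v_j$ when $2ku_iv_j+1$ is prime. By Valiant's theorem \cite{V}, counting perfect matchings is \#P-complete.

The difficulty is the size of $m$. There are exponentially many other divisors $d$ of $m$, and $d+1$ has to be composite for all of them. A sieve disposes of these one at a time only if the primes involved have exponentially many digits. That costs nothing when $t$ is fixed, as it is in \cite{FK}, but it is useless for a polynomial-time reduction.

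One would like to use covering congruences, in the manner of Erd\H{o}s \cite{E50}. If the $u_i$ are congruent to one another modulo $M$, and likewise the $v_j$, then the divisors of $m$ occupy only polynomially many classes modulo $M$. Each unwanted class could then be removed by its own prime factor of $M$. Choosing $M$ in advance, however, means prescribing the residue of every prime factor of $p-1$, and the parity barrier prevents a sieve from producing such primes $p$.

We let the prime choose the modulus instead. For most primes $p=2kuv+1$ of the relevant kind, each of the polynomially many unwanted expressions in $u$, $v$, and the prime factors of $k$ already has a fairly small prime divisor. The product of these divisors serves as $M$. After discarding the other primes $p$, we use the pigeonhole principle to fix $k$, $M$, and the classes of $u$ and $v$. (Fixing $k$ in this way is part of the method of Alford, Granville, and Pomerance \cite{AGP}, and Larsen \cite{L} likewise removes bad configurations before doing so.) What remains is a bipartite graph with many edges. The large sieve limits its common neighborhoods, and this forces it to contain every $t\times t$ bipartite graph as an induced subgraph.

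This argument shows that a suitable $m$ exists, but does not find it. What it does supply is a short certificate that $m$ is suitable. Searching for a certificate is a problem in NP, and we show that an oracle for $A$ can carry out such searches. For that last step we adapt the two-prime design of \cite{CCS}, replacing their conjecture by our sieve estimates. The outcome is the following theorem.

\begin{theorem}
\label{main}
The function $A$ is \#P-complete under zero-error randomized polynomial-time Turing reductions, even if its argument is given together with its prime factorization. More precisely, there is an absolute constant $C$ such that for every $t\geq 2$ and every $t\times t$ matrix $H$ of zeros and ones, some integer $m$ satisfies
\[\log m\leq t^C\qquad\text{and}\qquad A(m)=2\per H.\]
A randomized algorithm with an oracle for $A$ finds such an $m$, in factored form, in expected polynomial time. It never errs, and it queries only integers whose factorization it knows.
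\end{theorem}

\section{Preliminaries}
The letters $p$, $q$, and $\ell$ denote primes, $(a,b)$ is the greatest common divisor of $a$ and $b$, and $\pi(Y;d,a)$ is the number of primes up to $Y$ congruent to $a$ modulo $d$. The permanent of a $t\times t$ matrix is
\[\per H=\sum_{\sigma\in S_t}\prod_{i=1}^tH_{i\sigma(i)}.\]

A function is in \#P if it counts witnesses of polynomial length that can be checked in polynomial time. Valiant \cite{V} proved that every such function can be computed in polynomial time with an oracle for the permanents of zero-one matrices. Primality can be tested in polynomial time \cite{AKS}, and $\phi(n)=m$ implies $n\leq 2m^2$. Taking the prime factorization of $n$ as the witness, we see that $A$ is in \#P.

We need three analytic tools. The first is a standard consequence of the large sieve.

\begin{lemma}
\label{sieve}
Let $R\geq 2$, and let $\mathbf{B}\subset\mathbb{R}^{\kappa}$ be a box whose sides have length at least $R^2$. For each $q$ in a finite set of primes, let $\mathbf{\Omega}_q\subseteq\mathbb{F}_q^{\kappa}$ have $\delta_qq^{\kappa}$ elements. Suppose that
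\[\sum_q\delta_q\log q\leq\tfrac12\log R.\]
Then the number of integer points of $\mathbf{B}$ whose reduction lies outside $\mathbf{\Omega}_q$ for every $q$ is $O_{\kappa}\big(\operatorname{vol}(\mathbf{B})\prod_q(1-\delta_q)\big)$.
\end{lemma}
\begin{proof}
We may assume that every $\delta_q<1$. Cover $\mathbf{B}$ by $O_{\kappa}(\operatorname{vol}(\mathbf{B})R^{-2\kappa})$ cubes of side $R^2$. By the large sieve \cite[Chapter 12]{S}, each cube contains $O_{\kappa}(R^{2\kappa}/G)$ of the points in question, where
\[G=\sum_{d\leq R}\prod_{q\mid d}\frac{\delta_q}{1-\delta_q}\]
and $d$ runs over squarefree products of the given primes. Form a random $d$ by including each $q$ independently with probability $\delta_q$. Then $G\prod_q(1-\delta_q)$ is the probability that $d\leq R$. The expectation of $\log d$ is at most $\frac12\log R$, so this probability is at least $\frac12$.
\end{proof}

The second is a form of the Bombieri--Vinogradov theorem. It is contained in \cite[Theorem 2]{L}, where it is deduced from \cite[Theorem 11.2]{LP}.

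\begin{theorem}
\label{BV}
There is a constant $c>0$ such that, for each large $Y$, some integer $d_Y\geq\sqrt{\log Y}$ satisfies
\[\sum_{\substack{d\leq Y^{2/5}\\ d_Y\nmid d}}\max_{(a,d)=1}\Big\vert\pi(Y;d,a)-\frac{\pi(Y)}{\phi(d)}\Big\vert\leq Ye^{-c\sqrt{\log Y}}.\]
\end{theorem}

Every modulus to which we apply this divides four times an odd squarefree number. If $d_Y$ has that shape, let $B(Y)$ be its largest prime factor. Otherwise, let $B(Y)$ be the least prime exceeding $Y$. Then $B(Y)\to\infty$, and Theorem \ref{BV} covers all of our moduli that are not divisible by $B(Y)$.

The third tool says that certain binomials have roots modulo enough primes. Its uniformity in $t$ is what keeps our numbers polynomial in length.

\begin{lemma}
\label{roots}
Let $t$ be large and $1\leq j,g\leq t$. Let $F\in\mathbb{Z}[y]$ be a nonconstant factor of $2^jy^g+1$, and let $\rho(q)$ be its number of roots modulo $q$. Then for $w\geq\exp(t^7)$,
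\[\sum_{\exp(t^7)<q\leq w}\frac{\rho(q)}{q}\geq\frac12\log\Big(\frac{\log w}{t^7}\Big)-O(1),\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
The roots of $F$ lie in the Galois extension $K=\mathbb{Q}(\zeta_{4g},2^{1/g})$ of $\mathbb{Q}$, whose degree $\nu$ is at most $4t^2$. Let $\Delta$ be the absolute value of its discriminant. The root discriminant of a compositum is at most the product of the root discriminants, so $\Delta^{1/\nu}\leq 4g\cdot 2g\leq 8t^2$.

We use the effective Chebotarev theorem \cite[Theorem 1.3]{LO}. If $\log x\geq 10\nu(\log\Delta)^2$, then the number of unramified primes up to $x$ with Frobenius class $\mathcal{C}$ differs from $\frac{|\mathcal{C}|}{\nu}\operatorname{Li}(x)$ by at most
\[\frac{|\mathcal{C}|}{\nu}\operatorname{Li}(x^{\beta})+O\big(xe^{-c'\sqrt{(\log x)/\nu}}\big).\]
Here $c'>0$ is absolute, and the first term is present only if $\zeta_K$ has an exceptional zero $\beta$. Since $K$ is Galois over $\mathbb{Q}$, Stark's bound (\cite{St}; see \cite[Theorem 1.4]{LO}) gives
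\[1-\beta\gg\min\big(1/\log\Delta,\ \Delta^{-1/\nu}\big)\gg t^{-3}.\]

For $q\nmid 2g$, the number $\rho(q)$ is the number of roots of $F$ fixed by a Frobenius element at $q$. The average number of fixed roots over the Galois group is the number of orbits, which is at least 1. Summing over the classes, we obtain
\[\sum_{q\leq x}\rho(q)\geq\operatorname{Li}(x)-\operatorname{Li}(x^{\beta})-O\big(t^3xe^{-c'\sqrt{\log x}/(2t)}\big)\geq\frac{x}{2\log x}\]
whenever $\log x\geq t^7$. Now apply partial summation. The boundary term at $\exp(t^7)$ is $O(1)$ because $\rho(q)\leq t$.
\end{proof}

\section{Sieving Shifted Primes}
Let $Y$ be large and put $L=\log Y$. We will study primes $2Dx+1$ in which $x$ has no small prime factor and lies in a given class $c$ modulo $Q$. Section 4 uses only the case $D=Q=1$, while Section 5 needs the general case.

\begin{condition}[Suitability]
A triple of integers $(D,Q,c)$ is suitable for $Y$ if the following hold.
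\begin{enumerate}
\item $D$ and $Q$ are positive, and $DQ$ is odd, squarefree, at most $\exp(L^{1/3})$, and not divisible by $B(Y)$.
\item Every prime factor of $D$ exceeds $L^4$, and $\sum_{q\mid Q}1/q\leq 1$.
\item $(c(2Dc+1),Q)=1$.
\end{enumerate}
\end{condition}

Given a suitable triple and a positive integer $s$, let $\mathbf{X}=\mathbf{X}(D,Q,c)$ be the set of integers $x>1$ such that $x\equiv c\pmod Q$, every prime factor of $x$ exceeds $Y^{1/s}$, and $2Dx+1$ is a prime not exceeding $Y$. Each $x\in\mathbf{X}$ has at most $s$ prime factors, counted with multiplicity. Put
\[Z=\frac{Y}{DQL^2}.\]

\begin{lemma}
\label{lower}
There is an absolute constant $c_0>0$ such that if $s$ is sufficiently large, and $Y$ is large in terms of $s$, then $|\mathbf{X}|\geq c_0sZ$ for every suitable triple.
\end{lemma}
\begin{proof}
Write $B=B(Y)$ and $z=Y^{1/s}$. Consider the primes $p\leq Y$ that are congruent to $3$ modulo $4$, to $1$ modulo $D$, and to $2Dc+1$ modulo $Q$. For each of them, $x=(p-1)/(2D)$ is odd and congruent to $c$ modulo $Q$. If $d$ is squarefree and coprime to $2DQB$, then $d\mid x$ exactly when $p\equiv 1\pmod d$. The number of such $p$ is
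\[\frac{\pi(Y)}{\phi(4DQ)}\prod_{q\mid d}\frac{1}{q-1}+\mathcal{E}_d,\]
and Theorem \ref{BV} shows that $\sum_{d\leq Y^{1/3}}|\mathcal{E}_d|=o(Z)$.

Sieve these values of $x$ by the primes $q\leq z$ that do not divide $2DQB$. For $s$ larger than an absolute constant, the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} leaves at least
\[\frac12\,\frac{\pi(Y)}{\phi(4DQ)}\prod_{2<q\leq z}\Big(1-\frac{1}{q-1}\Big)-\sum_{d\leq Y^{1/3}}|\mathcal{E}_d|\gg sZ\]
of them, with an absolute implied constant. It remains to show that only $o(Z)$ of the survivors are divisible by a prime $q\leq z$ that divides $DB$.

Any one such $q$ divides $O(Y/(DQq))$ of them. The prime factors of $D$ therefore account for $O(Z/L)$ survivors in total, and so does $B$ if $L^3<B\leq z$. Suppose that $B\leq L^3$. Apply Lemma \ref{sieve} to the interval $[0,Y/D]$ with $R=Y^{1/3}$. For $q\mid QB$, remove every class except the one in which $x$ must lie. For the other $q\leq z$ with $q\nmid 2D$, remove the two roots of $x(2Dx+1)$. The hypothesis of that lemma holds if $s\geq 13$. Allowing for the values with $2Dx+1\leq z$, we find that $B$ divides $O(s^2Z/B+z)$ survivors. This is $o(Z)$ because $B\to\infty$.
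\end{proof}

By Brun's sieve, at most $c_1Y/L^2$ primes $x\leq Y$ have $2x+1$ prime, where $c_1$ is absolute. We now fix $s$ for the rest of the paper, large enough that Lemma \ref{lower} applies and $c_0s\geq c_1+2$. Implied constants may depend on $s$.

We cannot prescribe the residues of the individual prime factors of $x$. The next lemma shows that they nevertheless rarely avoid a large family of local conditions.

\begin{lemma}
\label{upper}
Let $(D,Q,c)$ be suitable and $1\leq\kappa\leq s$. Let $\mathbf{P}$ be a set of primes $q\leq e^{\sqrt L}$ that do not divide $2DQ$. For $q\in\mathbf{P}$, let $\mathbf{E}_q$ be a set of $\epsilon_qq^{\kappa}$ points $y\in(\mathbb{F}_q^{\times})^{\kappa}$, each with $2Dy_1\cdots y_{\kappa}+1\neq 0$. Suppose that $\sum_{q\in\mathbf{P}}\epsilon_q\log q\leq\sqrt L$. Then the number of tuples of primes $(r_1,\ldots,r_{\kappa})$ whose product lies in $\mathbf{X}$, and whose reduction lies outside $\mathbf{E}_q$ for every $q\in\mathbf{P}$, is
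\[O\Big(Z\exp\Big(-\sum_{q\in\mathbf{P}}\epsilon_q\Big)\Big).\]
\end{lemma}
\begin{proof}
Each tuple lies in a box $\prod_i(R_i,2R_i]$, where the $R_i$ are powers of two with $R_i\geq\frac12Y^{1/s}$ and $\prod_iR_i\leq Y/D$. These boxes have total volume $O(L^{\kappa-1}Y/D)$. We apply Lemma \ref{sieve} to each of them with $R=Y^{1/(3s)}$. Put $\mathbf{E}_q=\varnothing$ and $\epsilon_q=0$ for $q\notin\mathbf{P}$.

For $q\mid Q$, let $\mathbf{\Omega}_q$ consist of the points with $y_1\cdots y_{\kappa}\neq c$. Then $1-\delta_q\leq 1/q$. For $q\leq R^{1/(4s+4)}$ with $q\nmid 2DQ$, let $\mathbf{\Omega}_q$ consist of $\mathbf{E}_q$ and the zeros of $y_1\cdots y_{\kappa}(2Dy_1\cdots y_{\kappa}+1)$. Then $\delta_q\leq(\kappa+1)/q+\epsilon_q$, and
\[1-\delta_q=\Big(1-\frac1q\Big)^{\kappa}\Big(1-\frac{1}{q-1}\Big)-\epsilon_q\leq\Big(1-\frac1q\Big)^{\kappa+1}e^{-\epsilon_q}.\]
Our tuples avoid all of these sets, and $\sum\delta_q\log q\leq(\frac14+o(1))\log R$. Since $\sum_{q\mid 2DQ}1/q=O(1)$, Mertens' theorem gives
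\[\prod_q(1-\delta_q)\ll\frac{1}{QL^{\kappa+1}}\exp\Big(-\sum_{q\in\mathbf{P}}\epsilon_q\Big).\]
Multiplying by the total volume proves the lemma.
\end{proof}

\section{Building Totients}
Let $H$ be a $t\times t$ matrix of zeros and ones. For $2\leq\kappa\leq s$, a \emph{pattern} is a vector $e=(e_0,e_1,\ldots,e_{\kappa})$ of integers in $[0,t]$ with $e_0,e_1\geq 1$. It is \emph{unwanted} unless all of its entries equal 1. We attach to it the polynomial
\[f_e(y_1,\ldots,y_{\kappa})=2^{e_0}y_1^{e_1}\cdots y_{\kappa}^{e_{\kappa}}+1.\]
For each $\kappa$ there are at most $(t+1)^{s+1}$ patterns.

\begin{definition}
A certificate for $H$ consists of an integer $\kappa\in[2,s]$, a positive integer $M$, and distinct odd primes $u_1,\ldots,u_t,v_1,\ldots,v_t,r_3,\ldots,r_{\kappa}$. Writing
\[k=r_3\cdots r_{\kappa},\qquad m=(2k)^tu_1\cdots u_tv_1\cdots v_t,\]
with $k=1$ if $\kappa=2$, we require the following.
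\begin{enumerate}
\item For every $i$, we have $u_i\equiv u_1\pmod M$ and $v_i\equiv v_1\pmod M$.
\item For every unwanted pattern $e$, we have $(f_e(u_1,v_1,r_3,\ldots,r_{\kappa}),M)>1$.
\item For every $i$, we have $u_i>M$ and $u_i-1\nmid m$.
\item The number $2ku_iv_j+1$ is prime if and only if $H_{ij}=1$.
\end{enumerate}
\end{definition}

Since $s$ is fixed, a certificate can be checked in time polynomial in its length.

\begin{lemma}
\label{count}
If $m$ comes from a certificate for $H$, then $A(m)=2\per H$.
\end{lemma}
\begin{proof}
Suppose that $\phi(n)=m$, and fix $i$. By property 3, $u_i$ does not divide $n$. As $u_i$ divides $\phi(n)$, some prime $p_i\mid n$ has $u_i\mid p_i-1$. The number $p_i-1$ is an even divisor of $m$. It is therefore the product of $2^{e_0}r_3^{e_3}\cdots r_{\kappa}^{e_{\kappa}}$ with $e_1$ of the primes $u_1,\ldots,u_t$ and $e_2$ of the primes $v_1,\ldots,v_t$, for some pattern $e$. By property 1,
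\[p_i\equiv f_e(u_1,v_1,r_3,\ldots,r_{\kappa})\pmod M.\]
But $p_i$ is a prime larger than $M$, so property 2 shows that $e$ is not unwanted. Hence $p_i=2ku_iv_{\sigma(i)}+1$ for some index $\sigma(i)$, and $H_{i\sigma(i)}=1$ by property 4.

The primes $p_1,\ldots,p_t$ are distinct, so $\prod_i(p_i-1)$ divides $m$. No $v_j^2$ divides $m$, so $\sigma$ is a permutation and this product equals $m$. It follows that $n$ is $p_1\cdots p_t$ or $2p_1\cdots p_t$. Conversely, every permutation $\sigma$ with all $H_{i\sigma(i)}=1$ gives these two solutions, and different permutations give different solutions.
\end{proof}

The rest of this section shows that short certificates exist. Let $t$ be large, and choose the parameters by
\[\log w=t^{2s+11},\qquad L=\log Y=t^{6s+26}.\]
Call $x\in\mathbf{X}(1,1,0)$ \emph{covered} if $x=r_1\cdots r_{\kappa}$ for primes $r_1<\cdots<r_{\kappa}$ with $\kappa\geq 2$, and $f_e(r_1,\ldots,r_{\kappa})$ has a prime factor at most $w$ for every unwanted pattern $e$.

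\begin{lemma}
\label{covered}
At least $Y/L^2$ integers are covered.
\end{lemma}
\begin{proof}
The set $\mathbf{X}(1,1,0)$ has at least $(c_1+2)Y/L^2$ elements. At most $c_1Y/L^2$ of them are prime, and $O(Y^{1-1/s})$ fail to be squarefree. It is enough to show that, for each $\kappa\in[2,s]$ and each unwanted pattern $e$, there are only $O(t^{-s-2}Y/L^2)$ elements $r_1\cdots r_{\kappa}$ for which $f_e(r_1,\ldots,r_{\kappa})$ has no prime factor up to $w$. Summing over $\kappa$ and $e$ then loses $O(Y/(tL^2))$ elements.

For $\exp(t^7)<q\leq w$, let
\[\mathbf{E}_q=\{y\in(\mathbb{F}_q^{\times})^{\kappa}: f_e(y)=0,\ 2y_1\cdots y_{\kappa}+1\neq 0\},\]
and let $\epsilon_q=|\mathbf{E}_q|/q^{\kappa}$. Put $g=\gcd(e_1,\ldots,e_{\kappa})$ and $F_0(T)=2^{e_0}T^g+1$. The map $y\mapsto T=\prod_iy_i^{e_i/g}$ is a surjective homomorphism from $(\mathbb{F}_q^{\times})^{\kappa}$ to $\mathbb{F}_q^{\times}$, and $f_e(y)=F_0(T)$. Thus each root of $F_0$ gives $(q-1)^{\kappa-1}$ zeros of $f_e$. In particular, $\epsilon_q\leq t/q$. We now distinguish two cases.

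Suppose first that $e_i\neq e_j$ for some $i,j\geq 1$, and put $F=F_0$. Consider the points where both $f_e$ and $2y_1\cdots y_{\kappa}+1$ vanish. Fixing the other $\kappa-2$ coordinates and eliminating $y_j$ prescribes the value of $y_i^{e_i-e_j}$. There are thus at most $t(q-1)^{\kappa-2}$ such points.

Suppose instead that $e_1=\cdots=e_{\kappa}=g$. Then $T=y_1\cdots y_{\kappa}$, and we must omit the root $T=-\frac12$. If $2T+1$ divides $F_0$ in $\mathbb{Z}[T]$, let $F$ be the quotient, and otherwise let $F=F_0$. The polynomial $F$ is nonconstant because $(e_0,g)\neq(1,1)$. Moreover, $-\frac12$ is not a root of $F$ modulo $q$. In the first case this holds because $F_0$ is separable modulo $q$. In the second it holds because $2^gF_0(-\frac12)$ is a nonzero integer of absolute value at most $2^{t+1}<q$.

Whichever case occurs, $\epsilon_q=\rho(q)/q+O(t/q^2)$, where $\rho(q)$ counts the roots of $F$ modulo $q$. Lemma \ref{roots} gives
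\[\sum_q\epsilon_q\geq(s+2)\log t-O(1).\]
We also have $w\leq e^{\sqrt L}$ and $\sum_q\epsilon_q\log q\leq t(\log w+O(1))\leq\sqrt L$. Lemma \ref{upper} now gives the required bound.
\end{proof}

For a covered $x=r_1\cdots r_{\kappa}$, put $u=r_1$, $v=r_2$, and $k=r_3\cdots r_{\kappa}$. Let $M$ be the product, over the unwanted patterns $e$, of the least prime factor of $f_e(r_1,\ldots,r_{\kappa})$. Then
\[\log M\leq(t+1)^{s+1}\log w\leq\tfrac14\sqrt L.\]
There are powers of two $U$ and $V$, both at least $\frac12Y^{1/s}$, such that at least $Y/(4L^4)$ covered integers have $u\in(U,2U]$ and $v\in(V,2V]$. Among these, $k$ takes at most $Y/(UV)$ values. The triple consisting of $M$, $u\bmod M$, and $v\bmod M$ takes at most $e^{3\sqrt L/4}$ values. We can therefore fix $k$ and this triple so that at least $e^{-\sqrt L}UV$ pairs $(u,v)$ remain.

Let $\mathbf{U}$ and $\mathbf{V}$ be the sets of first and second coordinates of these pairs. Form a bipartite graph by joining $u\in\mathbf{U}$ to $v\in\mathbf{V}$ whenever $2kuv+1$ is prime. This graph has at least $e^{-\sqrt L}UV$ edges, while $|\mathbf{U}|\leq U$ and $|\mathbf{V}|\leq V$.

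Many edges are enough to realize the ones of $H$. The zeros need a further argument. Put $J=\lceil L^{3/4}\rceil$, so that $t\sqrt L\leq J$. Call a set $\mathbf{V}_0\subseteq\mathbf{V}$ \emph{large} if $|\mathbf{V}_0|\geq\frac12e^{-J}V$. Call $u\in\mathbf{U}$ \emph{heavy} for $\mathbf{V}_0$ if it has at least $|\mathbf{V}_0|/(2t)$ neighbors there.

\begin{lemma}
\label{heavy}
Fewer than $4tJ$ vertices are heavy for any given large set.
\end{lemma}
\begin{proof}
We first bound the number of common neighbors of $J$ distinct vertices $u_1,\ldots,u_J\in\mathbf{U}$. Take the primes $q$ with $L^4<q\leq\exp(L^{1/5})$ that divide none of the differences $u_i-u_j$. The last restriction removes $O(J^2L)$ primes, so
\[\sum_q\frac1q=\tfrac15\log L-\log(4\log L)+o(1)\geq\tfrac16\log L.\]
None of these primes divides $2ku_i$. A common neighbor must therefore avoid the $J$ distinct classes $-(2ku_i)^{-1}$ modulo each $q$. Since $\sum_qJ(\log q)/q\ll L^{19/20}$, we may apply Lemma \ref{sieve} to $(V,2V]$ with $R=Y^{1/(3s)}$. It shows that there are $O(VL^{-J/6})$ common neighbors.

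Now suppose that some $4tJ$ vertices are heavy for a large set $\mathbf{V}_0$. On average, an element of $\mathbf{V}_0$ is joined to at least $2J$ of them. Hence at least $|\mathbf{V}_0|/(4t)$ elements are joined to at least $J$ of them. There are at most $(4et)^J$ ways to choose $J$ of the $4tJ$ vertices, so some choice has at least
\[\frac{|\mathbf{V}_0|}{4t(4et)^J}\geq\frac{V}{8t(4e^2t)^J}\]
common neighbors. As $L^{1/6}\geq t^4$, this contradicts the first bound.
\end{proof}

We combine this with the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. Bounds on heavy vertices are used in a similar way to find induced subgraphs in \cite{HMST}.

\begin{theorem}
\label{exist}
If $t$ is large, then every $t\times t$ matrix of zeros and ones has a certificate in which $M$ and all of the primes are at most $\exp(t^{6s+26})$.
\end{theorem}
\begin{proof}
For $(u_1,\ldots,u_t)\in\mathbf{U}^t$ and $S\subseteq\{1,\ldots,t\}$, let $\mathbf{N}_S$ be the set of $v\in\mathbf{V}$ joined to $u_i$ for every $i\in S$. In particular, $\mathbf{N}_{\varnothing}=\mathbf{V}$. By H\"older's inequality,
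\[\sum_{(u_1,\ldots,u_t)}|\mathbf{N}_{\{1,\ldots,t\}}|=\sum_{v\in\mathbf{V}}(\deg v)^t\geq V\big(e^{-\sqrt L}U\big)^t\geq e^{-J}U^tV.\]
So $\mathbf{N}_{\{1,\ldots,t\}}$ is large for at least $\frac12e^{-J}U^t$ tuples. For these tuples, every $\mathbf{N}_S$ is large.

Discard a tuple if there are a set $S$ and an index $i\notin S$ such that $\mathbf{N}_S$ is large and $u_i$ is heavy for it. The set $\mathbf{N}_S$ does not depend on the $i$th coordinate. By Lemma \ref{heavy}, we discard at most $t2^t\cdot 4tJ\,U^{t-1}$ tuples. This is less than $\frac12e^{-J}U^t$, because $U\geq\frac12e^{L/s}$. Fix a tuple that is not discarded and has every $\mathbf{N}_S$ large. Its entries are distinct, since $u_j$ is heavy for $\mathbf{N}_{\{j\}}$.

For every $S$, at least half of the elements of $\mathbf{N}_S$ are joined to no $u_i$ with $i\notin S$. This leaves at least $\frac14e^{-J}V>2t$ elements. We may therefore choose $v_1,\ldots,v_t\in\mathbf{V}$, distinct from each other and from the $u_i$, so that $v_j$ is joined to $u_i$ exactly when $H_{ij}=1$. This is property 4.

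Take $r_3<\cdots<r_{\kappa}$ to be the prime factors of $k$. They differ from the $u_i$ and $v_j$ because covered integers are squarefree. Properties 1 and 2 follow from the choice of $M$ and of the two residue classes. Also $u_i>Y^{1/s}>M$. Finally, every odd prime factor of $m$ exceeds $U$, since $u$ was always the least prime factor of $x$. Every odd prime factor of $u_i-1$ is less than $U$. If $u_i-1$ divided $m$, it would thus divide $2^t$, which is too small. This proves property 3.
\end{proof}

\section{Finding Certificates}
To turn Theorem \ref{exist} into an algorithm, we use the oracle to solve problems in NP.

\begin{lemma}
\label{SAT}
There is a randomized polynomial-time algorithm with an oracle for $A$ that rejects every unsatisfiable 3-CNF formula and accepts every satisfiable one with probability at least $\frac12$. It queries only integers whose factorization it knows.
\end{lemma}
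\begin{proof}
We begin by fixing a constant $w_1\geq 3$. Let $W$ be the product of the odd primes up to $w_1$. For $h$ coprime to $W$, call $x$ \emph{rigid for $h$} if
\[(2dh+1,W)>1\qquad\text{for every }d\mid x\text{ with }1<d<x.\]
Consider a suitable triple with $(DQ,W)=1$. For each $\kappa\leq s$ and each nonempty proper subset $I$ of $\{1,\ldots,\kappa\}$, apply Lemma \ref{upper} to the primes $q\mid W$ and the sets
\[\mathbf{E}_q=\Big\{y\in(\mathbb{F}_q^{\times})^{\kappa}: 2h\prod_{i\in I}y_i+1=0,\ 2Dy_1\cdots y_{\kappa}+1\neq 0\Big\}.\]
Here $|\mathbf{E}_q|=(q-1)^{\kappa-2}(q-2)$, so $\epsilon_q=1/q+O(1/q^2)$. For $Y$ large in terms of $w_1$, it follows that $O(Z/\log w_1)$ elements of $\mathbf{X}$ fail to be rigid for $h$. The implied constant is independent of $h$ and $w_1$. Fix $w_1$ so large that
\begin{equation}
\label{rigid}
\#\{x\in\mathbf{X}: x\text{ is not rigid for }h\}\leq 2^{-s-1}Z.
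\end{equation}

\emph{The algorithm.} After padding, we may assume that the formula has $N$ variables and $N$ clauses, that $N$ is larger than a suitable constant, and that each clause involves three distinct variables. Split the first $3N$ primes exceeding $N$ into three blocks of $N$, and choose one block $q_1,\ldots,q_N$ at random. These primes are less than $N^2$. Let $Q$ be their product. Define $c$ modulo $Q$ by
\[2c\equiv-2^{b_j}\pmod{q_j},\]
where $b_j$ is the number of negated variables in clause $j$.

For each variable $i$, consider the class modulo $WQ$ that is $1$ modulo $W$ and, modulo $q_j$, is
\[\begin{cases}2&\text{if the variable occurs unnegated in clause }j,\\ 2^{-1}&\text{if it occurs negated in clause }j,\\ 1&\text{otherwise.}\end{cases}\]
Sample uniformly from the positive integers up to $Y_1=2^{N^5}$ in this class until a prime $\ell_i$ appears. Reject if this takes more than $N^7$ attempts.

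Next choose $\kappa\in[1,s]$ and integers $a_1,\ldots,a_{\kappa}\in[1,N^{19}]$ uniformly. For $i<\kappa$, choose an integer $r_i\in[1,2^{a_i}]$ uniformly. Then choose $r_{\kappa}$ uniformly among the integers in $[1,2^{a_{\kappa}}]$ for which $x=r_1\cdots r_{\kappa}$ is congruent to $c$ modulo $Q$. Reject unless this is possible and every $r_i$ is an odd prime. Produce $x'$ independently in the same way, but with no congruence condition. Reject unless $(x',W)=1$, $x'$ is rigid for 1, and $x$ is rigid for every divisor of $x'$. Finally, put
\[m=4xx'\ell_1\cdots\ell_N,\]
and accept exactly when
\begin{equation}
\label{split}
m=(p-1)(p'-1)\quad\text{for some distinct primes }p,p'>N^2.
\end{equation}

One query decides \eqref{split}. Indeed, let $\mathbf{S}$ consist of the primes up to $N^2$ and the primes dividing $m$. Since $m/4$ is odd, a solution of $\phi(n)=m$ has at most two odd prime factors. Its prime factors outside $\mathbf{S}$ occur to the first power. A solution with at most one prime factor outside $\mathbf{S}$ is $n_0$ or $n_0(m/\phi(n_0)+1)$, where $n_0\leq 2m^2$ is composed of 2 and at most two other primes of $\mathbf{S}$. All such solutions can be listed in polynomial time. Every other solution is $pp'$ or $2pp'$ with $p$ and $p'$ as in \eqref{split}. Thus \eqref{split} holds if and only if the list contains such a product $pp'$ or $A(m)$ exceeds the length of the list.

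\emph{Acceptance implies satisfiability.} Identify an assignment with its set $T$ of true variables, and write $D_T=\prod_{i\in T}\ell_i$. If clause $j$ contains $\tau_j$ true literals, our choice of classes gives
\begin{equation}
\label{clause}
2D_Tc+1\equiv 1-2^{\tau_j}\pmod{q_j}.
\end{equation}
As $q_j>7$, this vanishes exactly when the clause is false.

Suppose that the algorithm accepts. Then for some $d\mid x$, some $h\mid x'$, and some $T$ with complement $T'$,
\[p=2dhD_T+1,\qquad p'=2\frac{x}{d}\frac{x'}{h}D_{T'}+1.\]
Both primes are coprime to $WQ$, and $D_T\equiv D_{T'}\equiv 1\pmod W$. The rigidity of $x$ forces $d\in\{1,x\}$. Exchanging $p$ and $p'$ if necessary, we may take $d=x$. The rigidity of $x'$ then forces $x'/h\in\{1,x'\}$. The value $x'/h=1$ would make $p'$ divisible by 3, so $h=1$. Hence $p=2D_Tx+1$. Since no $q_j$ divides $p$, \eqref{clause} shows that $T$ satisfies the formula.

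\emph{Satisfiability makes acceptance likely enough.} Fix a satisfying assignment $T$, and let $Y=2^{N^{19}}$. With probability at least $\frac13$, the chosen block contains neither $B(Y_1)$ nor $B(Y)$. Assume that this happens. Since $\log(WQ)\leq N^2$ and $B(Y_1)>w_1$, Theorem \ref{BV} shows that every reduced class modulo $WQ$ contains at least $Y_1/(2WQN^5)$ primes up to $Y_1$. With probability at least $\frac12$, the $\ell_i$ are therefore all found, are distinct, exceed $2^N$, and differ from $B(Y)$. Assume this as well.

The triples $(D_T,Q,c)$ and $(D_{T'},1,0)$ are now suitable for $Y$. The size condition holds because $\log(Q\prod_i\ell_i)\leq N^6$, and the coprimality condition follows from \eqref{clause}. Let $\mathbf{X},Z$ and $\mathbf{X}',Z'$ be the sets and quantities attached to these two triples. Lemma \ref{lower} gives $|\mathbf{X}|\geq 2Z$ and $|\mathbf{X}'|\geq 2Z'$.

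By \eqref{rigid}, at least $Z'$ elements $x'\in\mathbf{X}'$ are rigid for 1. Each has at most $2^s$ divisors, all coprime to $W$. For each such $x'$, another use of \eqref{rigid} gives at least $Z$ elements $x\in\mathbf{X}$ that are rigid for every divisor of $x'$ and satisfy $D_Tx\neq D_{T'}x'$. If the algorithm produces one of these pairs in factored form, it accepts, since \eqref{split} holds with $p=2D_Tx+1$ and $p'=2D_{T'}x'+1$.

Let $x=r_1\cdots r_{\kappa}$ be the prime factorization of an element of $\mathbf{X}$. Taking $a_i=\lceil\log_2r_i\rceil$, and noting that $r_{\kappa}>Y^{1/s}>Q$, we see that this factorization is produced with probability
\[\gg\frac{Q}{N^{19s}x}\geq\frac{D_TQ}{N^{19s}Y}=\frac{1}{N^{19s}(\log Y)^2Z}.\]
The same bound, with $Z'$ in place of $Z$, holds for $x'$. The algorithm thus accepts with probability $\gg N^{-38s-76}$. Polynomially many repetitions raise this to $\frac12$.
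\end{proof}

We can now prove Theorem \ref{main}. Adjoining an identity block to $H$ does not change its permanent, so we may assume that $t$ is large. By Theorem \ref{exist}, $H$ has a certificate of polynomial length. The corresponding $m$ has $\log m=O(t^{6s+27})$, and $A(m)=2\per H$ by Lemma \ref{count}.

Whether a given string is the beginning of such a certificate is a question in NP. Reducing it to 3-SAT and repeating the algorithm of Lemma \ref{SAT}, we can answer it with exponentially small probability of error. We can therefore construct a certificate one bit at a time, succeeding with probability at least $\frac12$. We check the result deterministically and start again if the check fails. This takes expected polynomial time, and its output is always a valid certificate, which displays the factorization of $m$. One more query gives $\per H=A(m)/2$. By Valiant's theorem, every function in \#P can then be computed without error in expected polynomial time from an oracle for $A$. Since $A$ is in \#P, the proof is complete.

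For the integers of Section 4, the certificate lists every prime that can divide a solution, and a matching algorithm finds a solution whenever there is one. So counting remains hard even where solving is easy. We do not know whether the reduction can be made deterministic.

\end{document}
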